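\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal Gevrey index for hyperbolic systems]{The Optimal Gevrey Index for Uniformly Diagonalizable Systems with $C^k$ Coefficients and a Time-Dependent Kreiss Matrix Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

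\begin{abstract}
We study first order hyperbolic systems whose coefficients depend only on time and are of class $C^k$ with $k\geq 1$. We prove that every uniformly diagonalizable system is well posed in the Gevrey classes of order $s<1+k$, and locally in time for $s=1+k$. This range is optimal. For $s<1+k$, it was previously known for $2\times2$ systems and in some special cases. More generally, if the exponentials of the frozen symbols grow at most with power $\theta$, then the same holds with the index $1+k/(1+k\theta)$, and no larger index is valid for systems of all sizes. The proof estimates the length of the curve traced by a Lyapunov symmetrizer, by means of a semialgebraic selection. We also obtain a version of the Kreiss matrix theorem for time-dependent matrices, which applies to evolution systems of any order.
\end{abstract}

\maketitle

\section{Introduction}
Consider the first order system
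\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u=\sum_{j=1}^d A_j(t)\,\partial_{x_j}u+B(t)u, & (t,x)\in[0,T]\times\mathbb R^d,\\
u(0,x)=u_0(x), & x\in\mathbb R^d,
\end{cases}
\end{equation}
where $A_j(t)$ and $B(t)$ are complex $N\times N$ matrices, $A_j$ is continuous, and $B$ is integrable. Its symbol is $A(t,\xi)\coloneqq\sum_j\xi_jA_j(t)$. The system is called \emph{hyperbolic} if $A(t,\xi)$ has only real eigenvalues for all $t\in[0,T]$ and $\xi\in\mathbb R^d$. It is called \emph{uniformly diagonalizable} if, in addition, $A(t,\xi)$ is diagonalized by a matrix that is bounded together with its inverse, uniformly in $(t,\xi)$. No regularity of the diagonalizing matrix is assumed. The following scale connects these two notions.

\begin{definition}
The system \eqref{eq:CP} is \emph{hyperbolic of type $\theta\geq0$} if there is a constant $K\geq1$ such that
\begin{equation}\label{eq:type}
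\big\|e^{i\tau A(t,\omega)}\big\|\leq K(1+|\tau|)^{\theta}
\end{equation}
for all $\tau\in\mathbb R$, $t\in[0,T]$, and $\omega\in\mathbb R^d$ with $|\omega|=1$.
\end{definition}

A system of type $\theta$ is hyperbolic, and every hyperbolic system is of type $N-1$; see \eqref{eq:triangular} below. By the Kreiss matrix theorem \cite{Kreiss}, type $0$ is the same as uniform diagonalizability. Roughly speaking, $\theta+1$ bounds the size of the Jordan blocks. A closely related parameter was introduced in \cite{CNR}.

For constant coefficients, uniform diagonalizability is equivalent to well-posedness in $L^2$. For variable coefficients, it does not even imply well-posedness in $C^\infty$; see \cite{Strang,Metivier}. One is therefore led to the Gevrey classes $G^s$, and to the question of how large $s$ may be for a given regularity of the coefficients.

For the wave equation $\partial_t^2u=a(t)\partial_x^2u$ with $a\geq0$ of class $C^k$, Colombini, Jannelli, and Spagnolo \cite{CJS} found the optimal range $s<1+k/2$. For hyperbolic systems with characteristic roots of multiplicity at most $\nu$ and sufficiently regular coefficients, the general results of Bronshtein \cite{Bronshtein} give $s<1+1/(\nu-1)$. For coefficients that are H\"older continuous in time with exponent $\alpha\leq1$, Yuzawa \cite{Yuzawa} obtained $s<1+\alpha/\nu$. Kajitani \cite{Kajitani} showed that uniform diagonalizability gives $s<2$, whatever the multiplicities are. Colombini, Nishitani, and Rauch \cite{CNR} treated coefficients depending on $(t,x)$ with a symmetrizer built from the Lyapunov equation, and their index depends on the block size and not on the multiplicity. None of these results for systems goes beyond $s=2$ in the presence of multiple roots.

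Larger indices are possible when the coefficients depend only on time. Tarama \cite{Tarama} studied a class of uniformly diagonalizable $2\times2$ systems, and his counterexamples show that for $C^k$ coefficients the index cannot exceed $1+k$. Colombini and M\'etivier \cite{CM} proved that uniformly diagonalizable systems of any size with $C^\infty$ coefficients are well posed in every Gevrey class. For $C^k$ coefficients, they reached the optimal range $s<1+k$ for $2\times2$ systems and in some other special cases. As far as we know, it has remained open whether this range is valid for all uniformly diagonalizable systems. The following special case of our main result, Theorem~\ref{thm:main}, shows that it is.

\begin{theorem}\label{thm:intro}
Let $k\geq1$ be a real number. Suppose that the system \eqref{eq:CP} is uniformly diagonalizable and that $A_1,\dots,A_d\in C^k([0,T])$. Then the following statements hold for all $N$ and $d$:
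\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item If $1\leq s<1+k$ and $u_0\in G^s$, then \eqref{eq:CP} has a unique solution with values in $G^s$ on $[0,T]$.
\item If $u_0\in G^{1+k}$, then \eqref{eq:CP} has a unique solution with values in $G^{1+k}$ on $[0,T']$ for some $T'>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} covers all types $\theta\geq0$, with $1+k$ replaced by
\begin{equation}\label{eq:s0}
s_0\coloneqq 1+\frac{k}{1+k\theta}.
\end{equation}
This index does not depend on the size of the system or on the multiplicities. It increases from $1+1/(1+\theta)$ at $k=1$ to $1+1/\theta$ as $k\to\infty$, and it exceeds Bronshtein's index as soon as $\theta+1/k<\nu-1$. In Theorem~\ref{thm:example}, we construct for each $N>\theta+1$ an $N\times N$ system of type $\theta$ with $C^k$ coefficients that is ill posed for
\begin{equation}\label{eq:sN}
s>s_N\coloneqq1+\frac{k}{1+k\theta-\theta/(N-1)}.
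\end{equation}
Since $s_N\to s_0$ as $N\to\infty$, the number $s_0$ is the optimal index for the class of systems of type $\theta$ with $C^k$ coefficients. For $\theta=0$, it is optimal for each fixed $N\geq2$.

We use the Lyapunov symmetrizer as in \cite{CNR}. The growth of the energy is then governed by the length of the curve that this symmetrizer traces in the cone of positive definite matrices. A pointwise bound on its speed uses only one derivative of the coefficients. To exploit $k$ derivatives, we compare the symbol with its Taylor polynomials on short intervals and use the fact that semialgebraic functions oscillate a bounded number of times along polynomial curves. This strategy is borrowed from Yomdin's work on volume growth \cite{Yomdin}. Two difficulties arise here: the Taylor polynomials need not be hyperbolic, and the symbol may oscillate many times around them. Both are handled by selecting, near the Taylor polynomial, a hyperbolic matrix at which the speed of the symmetrizer is largest.

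A variant of the argument applies to all matrices covered by the Kreiss matrix theorem. We show in Theorem~\ref{thm:Kreiss} that if the semigroups generated by the matrices $G(t)$ are uniformly bounded, then the solutions of $v'=G(t)v$ grow at most at the exponential rate $C\|G^{(k)}\|_\infty^{1/(k+1)}$. No bound on $G$ or on its lower derivatives is needed.

Section~\ref{sec:length} contains the length estimate. In Section~\ref{sec:Gevrey}, we deduce the well-posedness results and give the example. Section~\ref{sec:Kreiss} is devoted to the time-dependent Kreiss matrix theorem and its applications.

\subsubsection*{Notation}
We write $\mathcal M$ for the space of complex $N\times N$ matrices with the operator norm, regarded as a real vector space, and $\Id$ for the identity matrix. The total variation of a function $F$ on an interval $I$ is denoted by $\Var_I F$.

Given $k>0$, write $k=m+\alpha$ with an integer $m\geq0$ and $0<\alpha\leq1$. We denote by $C^k(I)$ the space of $m$ times continuously differentiable functions $F$ on $I$ such that
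\[
[F]_k\coloneqq\sup_{t\neq r}\frac{\|F^{(m)}(t)-F^{(m)}(r)\|}{|t-r|^{\alpha}}<\infty .
\]
For an integer $k$ and a compact interval $I$, this space contains the $k$ times continuously differentiable functions. If $P$ is the Taylor polynomial of $F$ of degree $m$ at $t_0$, then
\begin{equation}\label{eq:Taylor}
\|F(t)-P(t)\|\leq[F]_k\,|t-t_0|^k .
\end{equation}

Let $\jb\xi\coloneqq(1+|\xi|^2)^{1/2}$. For $s\geq1$ and $\rho\geq0$, let $G^s_\rho$ be the Hilbert space of functions $f\in L^2(\mathbb R^d;\mathbb C^N)$ with $e^{\rho\jb\xi^{1/s}}\hat f\in L^2$, and set $G^s\coloneqq\bigcup_{\rho>0}G^s_\rho$. The letter $C$ stands for positive constants that may change from line to line.

\section{Length estimate for the Lyapunov symmetrizer}\label{sec:length}
After two preliminary lemmas on semialgebraic maps, we introduce the symmetrizer and bound its speed. The main result of this section is Proposition~\ref{prop:length}, which bounds its length along curves that are close to a polynomial.

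\subsection{Preliminaries on semialgebraic maps}
A subset of $\mathbb R^p$ is \emph{semialgebraic} if membership in it is determined by the signs of finitely many real polynomials. A map is semialgebraic if its graph is; it need not be continuous. By the Tarski--Seidenberg theorem, every set that is defined from semialgebraic sets by finitely many Boolean operations and quantifiers over real variables is semialgebraic. In particular, the operator norm and the square root of a positive definite matrix are semialgebraic. We need the following selection theorem; see \cite[Chapter~6, (1.2)]{vdD}.

\begin{lemma}\label{lem:choice}
Let $\mathcal F\subset\mathbb R^p\times\mathbb R^q$ be semialgebraic, and let $\mathcal D$ be its projection to $\mathbb R^p$. Then there is a semialgebraic map $\Phi\colon\mathcal D\to\mathbb R^q$ such that $(x,\Phi(x))\in\mathcal F$ for all $x\in\mathcal D$.
\end{lemma}

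The next lemma is a standard counting argument, which we include for completeness.

\begin{lemma}\label{lem:variation}
Let $\mathcal D\subset\mathbb R^p$, let $f\colon\mathcal D\to\mathbb R^q$ be semialgebraic, and let $m\geq0$ be an integer. There is a constant $C$, depending only on $f$ and $m$, such that
\[
\Var_I(f\circ\gamma)\leq C\sup_I|f\circ\gamma|
\]
for all compact intervals $I$ and all polynomial curves $\gamma\colon I\to\mathcal D$ of degree at most $m$.
\end{lemma}
\begin{proof}
We may assume that $q=1$ and $M\coloneqq\sup_I|f\circ\gamma|<\infty$. Membership in the set $\{(x,y)\in\mathcal D\times\mathbb R:f(x)>y\}$ is determined by the signs of polynomials $p_1,\dots,p_a$ of degree at most $b$, say. Fix $y\in\mathbb R$, and let $\phi_y$ be the indicator function of $\{t\in I:f(\gamma(t))>y\}$. Each polynomial $t\mapsto p_j(\gamma(t),y)$ either vanishes identically or has at most $bm$ zeros. Hence $\phi_y$ is locally constant outside a set of at most $abm$ points, and $\Var_I\phi_y\leq2abm$. Since
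\[
f(\gamma(t))=-M+\int_{-M}^M\phi_y(t)\,dy,
\]
we obtain $\Var_I(f\circ\gamma)\leq4abmM$.
\end{proof}

\subsection{Lyapunov symmetrizer}
We will use an elementary bound for triangular matrices. Let $\Lambda$ be a diagonal matrix whose diagonal entries all have real part $a$, and let $\Theta$ be strictly upper triangular. The Dyson series for the perturbation $\Theta$ of $\Lambda$ terminates after $N$ terms, and therefore
\begin{equation}\label{eq:triangular}
\big\|e^{\tau(\Lambda+\Theta)}\big\|\leq e^{a\tau}\sum_{j=0}^{N-1}\frac{(|\tau|\,\|\Theta\|)^j}{j!},\quad\tau\in\mathbb R.
\end{equation}

Let $\mathcal H\subset\mathcal M$ be the closed set of matrices with real spectrum. It is contained in the open set $\mathcal U$ of matrices whose eigenvalues $z$ satisfy $|\im z|<1$. Both sets are semialgebraic. For $X\in\mathcal U$, define
\[
Q(X)\coloneqq\int_0^\infty e^{-2\tau}\big(e^{i\tau X}\big)^*e^{i\tau X}\,d\tau,\qquad W(X)\coloneqq Q(X)^{1/2}.
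\]
The matrix $Q=Q(X)$ is positive definite and is the unique solution of the Lyapunov equation
\begin{equation}\label{eq:Lyap}
Q(iX-\Id)+(iX-\Id)^*Q=-\Id .
\end{equation}
By Cramer's rule, $Q$ is a rational function of the real and imaginary parts of the entries of $X$. Thus $Q$, its differential $dQ$, and $W$ are smooth and semialgebraic on $\mathcal U$. We define the \emph{speed} of the symmetrizer at $X\in\mathcal U$ in the direction $H\in\mathcal M$ by
\[
\ell(X,H)\coloneqq\big\|W(X)^{-1}\,dQ(X)[H]\,W(X)^{-1}\big\| .
\]
The function $\ell$ is continuous and semialgebraic, and $\ell(X,\cdot)$ is a seminorm.

\begin{lemma}\label{lem:speed}
There is a constant $C$, depending only on $N$, such that the following statements hold for all $X\in\mathcal H$ and $H\in\mathcal M$:
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item $\|W(X)^{-1}\|\leq\sqrt{2N}$.
\item $\ell(X,H)\leq C\,\|W(X)\|\,\|H\|$.
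\end{enumerate}
\end{lemma}
\begin{proof}
Write $W=W(X)$ and $F\coloneqq W(iX-\Id)W^{-1}$. All eigenvalues of $F$ have real part $-1$.

Proof of a). Multiplying \eqref{eq:Lyap} by $W^{-1}$ on both sides, we get
\begin{equation}\label{eq:F}
F+F^*=-W^{-2}.
\end{equation}
Taking traces gives $\tr W^{-2}=2N$, and hence $\|W^{-1}\|^2\leq2N$.

Proof of b). Choose an orthonormal basis in which $F=\Lambda+\Theta$, where $\Lambda$ is diagonal and $\Theta$ is strictly upper triangular. By \eqref{eq:F}, the entries of $\Theta$ above the diagonal are those of $-W^{-2}$. So $\|\Theta\|$ is at most the Hilbert--Schmidt norm of $W^{-2}$, which is at most $\tr W^{-2}=2N$. It follows from \eqref{eq:triangular} that
\[
\int_0^\infty\|e^{\tau F}\|^2\,d\tau\leq C_1
\]
with $C_1$ depending only on $N$. Set $E\coloneqq W^{-1}dQ(X)[H]W^{-1}$ and $\widetilde H\coloneqq iWHW^{-1}$. Differentiating \eqref{eq:Lyap} in the direction $H$ and multiplying by $W^{-1}$ on both sides, we find
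\[
EF+F^*E=-(\widetilde H+\widetilde H^*).
\]
Consequently, $E=\int_0^\infty e^{\tau F^*}(\widetilde H+\widetilde H^*)e^{\tau F}d\tau$. Together with a), this gives
\[
\ell(X,H)=\|E\|\leq2C_1\sqrt{2N}\,\|W\|\,\|H\| . \qedhere
\]
\end{proof}

\subsection{Length along nearly polynomial curves}
For $\kappa\geq1$, define the closed set
\[
\mathcal H_\kappa\coloneqq\{X\in\mathcal H:\|W(X)\|\leq\kappa\}.
\]
By Lemma~\ref{lem:speed}, $\int\ell(X,X')\,dt\leq C\kappa\int\|X'\|\,dt$ for every Lipschitz curve $X$ in $\mathcal H_\kappa$. The following result shows that the polynomial part of the curve contributes at most $C\kappa$, however large it is.

\begin{proposition}\label{prop:length}
Let $m\geq0$ be an integer. There is a constant $C$, depending only on $N$ and $m$, with the following property. Let $\kappa\geq1$, let $I$ be a compact interval, and let $X\colon I\to\mathcal H_\kappa$ be Lipschitz continuous. If there is an $\mathcal M$-valued polynomial $P$ of degree at most $m$ such that
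\begin{equation}\label{eq:near}
\sup_I\|X-P\|\leq1\quad\text{and}\quad\int_I\|X'-P'\|\,dt\leq1,
\end{equation}
then
\[
\int_I\ell(X,X')\,dt\leq C\kappa .
\]
\end{proposition}
\begin{proof}
Let $\mathcal D$ be the set of triples $(Y,H,\kappa)\in\mathcal M\times\mathcal M\times[1,\infty)$ for which the compact set
\[
\mathcal N(Y,\kappa)\coloneqq\{Z\in\mathcal H_\kappa:\|Z-Y\|\leq1\}
\]
is nonempty. For such a triple, the continuous function $\ell(\cdot,H)$ attains its maximum on $\mathcal N(Y,\kappa)$. The set of all $(Y,H,\kappa,Z)$ such that $Z$ is a maximizer is semialgebraic. By Lemma~\ref{lem:choice}, there is a semialgebraic map $\Phi\colon\mathcal D\to\mathcal M$ such that $\Phi(Y,H,\kappa)$ is a maximizer for every $(Y,H,\kappa)\in\mathcal D$. We fix one such map for each $N$. Note that $\kappa$ is a variable of $\Phi$, so that the constants below do not depend on it.

By \eqref{eq:near}, we have $X(t)\in\mathcal N(P(t),\kappa)$ for all $t\in I$. Thus $\gamma(t)\coloneqq(P(t),P'(t),\kappa)$ is a polynomial curve in $\mathcal D$ of degree at most $m$. Define
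\[
Z(t)\coloneqq\Phi(\gamma(t)),\qquad R(t)\coloneqq Z(t)-P(t),\qquad V(t)\coloneqq W(Z(t)).
\]
By the choice of $\Phi$,
\begin{equation}\label{eq:maximal}
\ell(X(t),P'(t))\leq\ell(Z(t),P'(t)),\quad t\in I.
\end{equation}

The functions $R$ and $V$ are the compositions of $\gamma$ with the semialgebraic maps $(Y,H,\kappa)\mapsto\Phi(Y,H,\kappa)-Y$ and $W\circ\Phi$, respectively. They satisfy $\|R\|\leq1$ and $\|V\|\leq\kappa$. Lemma~\ref{lem:variation} shows that they are of bounded variation. Hence they are differentiable almost everywhere, and
\begin{equation}\label{eq:RV}
\int_I\|R'\|\,dt\leq\Var_IR\leq C,\qquad\int_I\|V'\|\,dt\leq\Var_IV\leq C\kappa .
\end{equation}
At each point where $R$ is differentiable, so is $Z=P+R$. Since $W$ is smooth on $\mathcal U$ and $Q(Z)=V^2$, the chain rule gives $dQ(Z)[Z']=V'V+VV'$ at such a point. By Lemma~\ref{lem:speed}.a),
\begin{equation}\label{eq:Zspeed}
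\ell(Z,Z')=\|V^{-1}V'+V'V^{-1}\|\leq2\sqrt{2N}\,\|V'\| .
\end{equation}

We now use the seminorm property of $\ell$, the inequalities \eqref{eq:maximal} and \eqref{eq:Zspeed}, and Lemma~\ref{lem:speed}.b). Almost everywhere on $I$,
\begin{align*}
\ell(X,X')&\leq\ell(X,X'-P')+\ell(Z,P')\\
&\leq\ell(X,X'-P')+\ell(Z,R')+\ell(Z,Z')\\
&\leq C\kappa\|X'-P'\|+C\kappa\|R'\|+C\|V'\| .
\end{align*}
The assertion follows by integration from \eqref{eq:near} and \eqref{eq:RV}.
\end{proof}

\section{Well-posedness in Gevrey classes}\label{sec:Gevrey}
In this section, we turn the length estimate into a bound for the propagator of \eqref{eq:CP}. We then show by an example that the resulting index is optimal.

\subsection{Estimate for the propagator}
For $\xi\in\mathbb R^d$, let $U(t,r,\xi)$ be the fundamental matrix of
\[
v'(t)=\big(iA(t,\xi)+B(t)\big)v(t),
\]
normalized by $U(r,r,\xi)=\Id$. By a \emph{solution} of \eqref{eq:CP} on $[0,T']$, we mean a distributional solution that belongs to $C([0,T'];H^{-p}(\mathbb R^d;\mathbb C^N))$ for some $p\geq0$. For each ball $\mathcal B\subset\mathbb R^d$, the restriction of $\hat u$ to $\mathcal B$ solves a linear differential equation in $L^2(\mathcal B;\mathbb C^N)$ with an integrable operator coefficient. Therefore, every solution satisfies
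\begin{equation}\label{eq:repr}
\hat u(t,\xi)=U(t,0,\xi)\hat u_0(\xi).
\end{equation}
In particular, solutions are unique.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\theta\geq0$. Suppose that the system \eqref{eq:CP} is hyperbolic of type $\theta$ and that $A_1,\dots,A_d\in C^k([0,T])$. Define $s_0$ by \eqref{eq:s0} and $\sigma\coloneqq k\theta/(1+k+k\theta)$, so that $\sigma<1/s_0$. Then there is a constant $M>0$ such that
\begin{equation}\label{eq:main}
\|U(t,r,\xi)\|\leq\exp\Big(M(t-r)\jb\xi^{1/s_0}+M\jb\xi^{\sigma}\Big)
\end{equation}
for all $0\leq r\leq t\leq T$ and $\xi\in\mathbb R^d$. Moreover, the following statements hold for $0<\rho'<\rho$:
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item If $1\leq s<s_0$ and $u_0\in G^s_\rho$, then \eqref{eq:CP} has a solution in $C([0,T];G^s_{\rho'})$.
\item If $u_0\in G^{s_0}_\rho$, then \eqref{eq:CP} has a solution in $C([0,T'];G^{s_0}_{\rho'})$ for each $T'\in(0,T]$ satisfying $MT'<\rho-\rho'$.
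\end{enumerate}
In both cases, the solution depends continuously on $u_0$.
\end{theorem}

Theorem~\ref{thm:intro} is the case $\theta=0$. We first prove an energy estimate with a free parameter $\varepsilon$.

\begin{proposition}\label{prop:energy}
Let $k\geq1$. There is a constant $C$, depending only on $N$ and $k$, with the following property. Let $\varepsilon,L>0$, $\lambda\geq0$, and $\kappa\geq1$. Let $F\in C^k([0,T])$ satisfy $[F]_k\leq L$ and $F(t)/\varepsilon\in\mathcal H_\kappa$ for all $t\in[0,T]$. Then every solution of $v'=(i\lambda F+B)v$ satisfies
\[
|v(t)|\leq\exp\bigg(\lambda\varepsilon(t-r)+C\kappa\Big(1+(t-r)\Big(\frac L\varepsilon\Big)^{1/k}+\|B\|_{L^1}\Big)\bigg)|v(r)|
\]
for $0\leq r\leq t\leq T$.
\end{proposition}
\begin{proof}
Set $X\coloneqq F/\varepsilon$ and $h\coloneqq(\varepsilon/L)^{1/k}$, so that $[X]_k\leq h^{-k}$. Write $k=m+\alpha$ with $0<\alpha\leq1$. Let $I\subset[0,T]$ be a compact interval of length at most $h$, and let $P$ be the Taylor polynomial of $X$ of degree $m$ at an endpoint of $I$. Then
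\[
\|X'-P'\|\leq[X]_k\,h^{k-1}\leq h^{-1}\quad\text{almost everywhere on $I$}.
\]
Indeed, this is \eqref{eq:Taylor} for $X'$ if $k>1$, and it is the Lipschitz bound for $X$ if $k=1$. Since $X=P$ at the endpoint, both conditions in \eqref{eq:near} hold. We divide $[r,t]$ into at most $1+(t-r)/h$ such intervals and apply Proposition~\ref{prop:length} to each of them. This gives
\begin{equation}\label{eq:total}
\int_r^t\ell(X,X')\,d\tau\leq C\kappa\Big(1+\frac{t-r}h\Big).
\end{equation}

Consider the absolutely continuous function $\mathcal E\coloneqq\langle Q(X)v,v\rangle=|W(X)v|^2$. By Lemma~\ref{lem:speed}.a),
\begin{equation}\label{eq:equiv}
(2N)^{-1}|v|^2\leq\mathcal E\leq\kappa^2|v|^2 .
\end{equation}
The Lyapunov equation \eqref{eq:Lyap} reads $Q(iX)+(iX)^*Q=2Q-\Id$. Since $\lambda F=\lambda\varepsilon X$, we have almost everywhere
\begin{align*}
\mathcal E'&=\langle dQ(X)[X']v,v\rangle+\lambda\varepsilon\langle(2Q(X)-\Id)v,v\rangle+2\re\langle Q(X)Bv,v\rangle\\
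&\leq\Big(\ell(X,X')+2\lambda\varepsilon+2\sqrt{2N}\,\kappa\|B\|\Big)\mathcal E .
\end{align*}
Gronwall's lemma, \eqref{eq:total}, and \eqref{eq:equiv} yield the asserted estimate with the extra factor $\sqrt{2N}\kappa$. This factor is at most $e^{\sqrt{2N}\kappa}$, so it is absorbed by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|\omega|=1$ and $0<\varepsilon\leq1$. By \eqref{eq:type}, the matrix $A(t,\omega)$ has real spectrum, and
\[
\big\|Q\big(A(t,\omega)/\varepsilon\big)\big\|\leq K^2\int_0^\infty e^{-2\tau}\Big(1+\frac\tau\varepsilon\Big)^{2\theta}d\tau\leq K_1^2\varepsilon^{-2\theta},
\]
where $K_1\geq1$ depends only on $K$ and $\theta$. Hence $A(t,\omega)/\varepsilon\in\mathcal H_\kappa$ with $\kappa\coloneqq K_1\varepsilon^{-\theta}$. Furthermore, $[A(\cdot,\omega)]_k\leq L\coloneqq1+\sum_j[A_j]_k$.

Write $\xi=|\xi|\omega$ and apply Proposition~\ref{prop:energy} with $F=A(\cdot,\omega)$ and $\lambda=|\xi|$. We obtain
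\[
\log\|U(t,r,\xi)\|\leq(t-r)\Big(|\xi|\varepsilon+C\varepsilon^{-\theta-1/k}\Big)+C\varepsilon^{-\theta},
\]
where $C$ is independent of $t$, $r$, $\xi$, and $\varepsilon$. Choose $\varepsilon\coloneqq\jb\xi^{-k/(1+k+k\theta)}$. Since $1/s_0=(1+k\theta)/(1+k+k\theta)$, we have
\[
\jb\xi\,\varepsilon=\varepsilon^{-\theta-1/k}=\jb\xi^{1/s_0}\quad\text{and}\quad\varepsilon^{-\theta}=\jb\xi^\sigma .
\]
This proves \eqref{eq:main}.

In the situations of a) and b), it follows from \eqref{eq:main} and $\sigma<1/s_0$ that
\[
\|U(t,0,\xi)\|\leq Ce^{(\rho-\rho')\jb\xi^{1/s}}
\]
on the relevant time interval, where $s=s_0$ in b). Thus \eqref{eq:repr} defines a solution that satisfies $\|u(t)\|_{G^s_{\rho'}}\leq C\|u_0\|_{G^s_\rho}$. It is continuous in $t$ by dominated convergence.
\end{proof}

\begin{remark}
For $\theta=0$, the zero order term may also depend on $x$. Let $1\leq s\leq1+k$, and suppose that $B(t,x)=\int e^{ix\cdot\eta}b(t,\eta)\,d\eta$, where $t\mapsto e^{\rho\jb\eta^{1/s}}b(t,\eta)$ is continuous with values in $L^1(\mathbb R^d;\mathcal M)$. Since $\jb\cdot^{1/s}$ is subadditive, multiplication by $B(t,\cdot)$ is bounded on $G^s_{\rho'}$, uniformly in $t$ and $\rho'\in[0,\rho]$. By \eqref{eq:main} with $\sigma=0$, the propagator of the principal part is uniformly bounded from $G^s_{\rho-\beta r}$ to $G^s_{\rho-\beta t}$ as long as $\beta t\leq\rho$. Here $\beta=M$ if $s=1+k$, and $\beta>0$ is arbitrary if $s<1+k$. Picard iteration in Duhamel's formula then gives, for $u_0\in G^s_\rho$, a solution with $u(t)\in G^s_{\rho-\beta t}$ for these $t$.
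\end{remark}

\subsection{Example}
We now prove the optimality of $s_0$. As in \cite{CJS,Tarama}, we place fast oscillations of small amplitude on intervals that accumulate at $t=0$. Each oscillation is a rotating Jordan block, a classical source of instability (see, e.g., \cite{KL}). We split its eigenvalues just enough to make the system of type $\theta$. For $\theta=0$, the conclusion is that of Tarama's counterexamples.

\begin{theorem}\label{thm:example}
Let $k\geq1$, $N\geq2$, and $0\leq\theta<N-1$, and define $s_N$ by \eqref{eq:sN}. There is a real $N\times N$ matrix function $A\in C^k([0,1])$, which is $k$ times continuously differentiable if $k$ is an integer, such that the following statements hold:
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item The system $\partial_tu=A(t)\partial_xu$ on $[0,1]\times\mathbb R$ is hyperbolic of type $\theta$.
\item For each $s>s_N$, there is $u_0\in\bigcap_{\rho>0}G^s_\rho$ for which this system has no solution on any interval $[0,T']$ with $T'>0$.
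\end{enumerate}
\end{theorem}

Let $J$ be the matrix with ones on the superdiagonal and zeros elsewhere. Let $E$ be the matrix whose only nonzero entry is a one in position $(N,1)$. For $0<\mu\leq1$, set
\[
D\coloneqq\diag(1,2,\dots,N),\qquad Y_\mu\coloneqq J+\mu D,\qquad\Omega\coloneqq E^*-E .
\]

\begin{lemma}\label{lem:block}
There are constants $C,c>0$ and $\mu_0\in(0,1]$, depending only on $N$, such that the following statements hold for $0<\mu\leq\mu_0$:
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item $\|e^{i\tau Y_\mu}\|\leq C\min\{1+|\tau|,\,1/\mu\}^{N-1}$ for all $\tau\in\mathbb R$.
\item The matrix $\Omega+i\mu^{-N}Y_\mu$ has an eigenvalue with real part at least $c\mu^{1-N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta\coloneqq\diag(1,\mu,\dots,\mu^{N-1})$. Then
\[
\Delta^{-1}Y_\mu\Delta=\mu(J+D),\qquad\Delta^{-1}\Omega\Delta=\mu^{N-1}E^*-\mu^{1-N}E .
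\]

Proof of a). The bound $(1+|\tau|)^{N-1}$ follows from \eqref{eq:triangular}. The matrix $J+D$ has distinct real eigenvalues, so $e^{i\tau(J+D)}$ is bounded in $\tau$. As $\|\Delta\|\,\|\Delta^{-1}\|=\mu^{1-N}$, we also get the bound $C\mu^{1-N}$.

Proof of b). We have
\[
\Delta^{-1}\big(\Omega+i\mu^{-N}Y_\mu\big)\Delta=\mu^{1-N}\big(i(J+D+iE)+\mu^{2N-2}E^*\big).
\]
The characteristic polynomial of $J+D+iE$ is $\prod_{p=1}^N(z-p)-i$. It has no real root, and the sum of its roots is real because $N\geq2$. So one root has negative imaginary part, which means that $i(J+D+iE)$ has an eigenvalue with positive real part. Statement b) follows for small $\mu$ by the continuity of eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $a\coloneqq\theta/(N-1-\theta)$. For $j\geq1$, define
\[
n_j\coloneqq2^{j^2},\qquad\eta_j\coloneqq j^{-1}n_j^{-k},\qquad\mu_j\coloneqq\mu_0\eta_j^a .
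\]
Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ with support in $(1,2)$ such that $\chi=1$ on $[5/4,7/4]$. Set
\[
A(t)\coloneqq\sum_{j=1}^\infty F_j(t),\qquad F_j(t)\coloneqq\eta_j\,\chi(2^jt)\,e^{-n_jt\Omega}\,Y_{\mu_j}\,e^{n_jt\Omega}.
\]
The matrices $e^{t\Omega}$ are real orthogonal, and the functions $F_j$ have disjoint supports. Since $n_j\geq2^j$, we have $\sup_t\|F_j^{(p)}(t)\|\leq C_pj^{-1}n_j^{p-k}$ for each integer $p\geq0$. Hence the series of $p$th derivatives converges uniformly for $p\leq k$. Writing $k=m+\alpha$ with $0<\alpha\leq1$ and interpolating between $p=m$ and $p=m+1$, we see that $\sup_j[F_j]_k<\infty$. At any two points, at most two terms of the series are active, so $[A]_k\leq2\sup_j[F_j]_k$. Thus $A$ has the stated regularity.

Proof of a). For $t$ in the support of $F_j$, Lemma~\ref{lem:block}.a) gives
\[
\|e^{i\tau A(t)}\|\leq C\min\{1+|\tau|\eta_j,\,1/\mu_j\}^{N-1}.
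\]
If $|\tau|\eta_j\leq1$, the right-hand side is at most $2^{N-1}C$. Otherwise, it is at most
\[
C(2|\tau|\eta_j)^\theta\mu_j^{-(N-1-\theta)}=C\mu_0^{-(N-1-\theta)}(2|\tau|)^\theta .
\]
At all other points, $A(t)=0$. This proves \eqref{eq:type}.

Proof of b). Define
\[
\xi_j\coloneqq n_j\eta_j^{-1}\mu_j^{-N},\qquad g_j\coloneqq n_j\mu_j^{1-N},\qquad r_j\coloneqq\tfrac54\,2^{-j},\qquad r_j'\coloneqq\tfrac74\,2^{-j}.
\]
Then
\begin{equation}\label{eq:ratio}
\lim_{j\to\infty}\frac{\log\xi_j}{\log(2^{-j}g_j)}=\frac{1+k+kNa}{1+k(N-1)a}=s_N .
\end{equation}
If $v'=i\xi_jA(t)v$, then $w(t)\coloneqq e^{n_jt\Omega}v(t)$ solves the autonomous equation
\[
w'=n_j\big(\Omega+i\mu_j^{-N}Y_{\mu_j}\big)w\quad\text{on $[r_j,r_j']$}.
\]
Since $|w|=|v|$, Lemma~\ref{lem:block}.b) implies that
\[
\|U(r_j',r_j,\xi_j)\|\geq\exp(c\,2^{-j-1}g_j).
\]
The trace of $A(t)$ is real, so $|\det U(t,0,\xi)|=1$ and $\|U(t,0,\xi)^{-1}\|\leq\|U(t,0,\xi)\|^{N-1}$. It follows that
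\[
\|U(r_j',r_j,\xi_j)\|\leq\|U(r_j',0,\xi_j)\|\,\|U(r_j,0,\xi_j)\|^{N-1}.
\]
Hence there is $t_j\in\{r_j,r_j'\}$ such that $\|U(t_j,0,\xi_j)\|\geq\exp(c\,2^{-j-1}g_j/N)$.

Let $s>s'>s_N$. By \eqref{eq:ratio}, there is $j_0$ such that $\|U(t_j,0,\xi_j)\|>\exp(2\xi_j^{1/s'})$ for all $j\geq j_0$. By continuity in $\xi$, for these $j$ we can find a unit vector $e_j$ and a nondegenerate interval $I_j\subset[\xi_j,\xi_j+1]$ such that
\[
|U(t_j,0,\xi)e_j|\geq\exp(2\xi_j^{1/s'}),\quad\xi\in I_j .
\]
The intervals $I_j$ are disjoint. Define $u_0$ by
\[
\hat u_0\coloneqq\sum_{j\geq j_0}\exp(-\xi_j^{1/s'})\,|I_j|^{-1/2}\,\mathbf 1_{I_j}\,e_j .
\]
Since $s'<s$, we have $u_0\in G^s_\rho$ for all $\rho>0$. If $u\in C([0,T'];H^{-p})$ were a solution, then \eqref{eq:repr} would give
\[
\|u(t_j)\|_{H^{-p}}\geq c_p\,\xi_j^{-p}\exp(\xi_j^{1/s'})
\]
for some $c_p>0$ and all large $j$. The right-hand side tends to infinity, which is a contradiction.
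\end{proof}

\begin{remark}
If $\theta>0$ and $N$ is fixed, then $s_0<s_N$, and our results do not determine the best index for systems of that particular size. It can be larger than $s_0$. For instance, if $\theta=N-1$ and $k$ is large, then Bronshtein's theorem gives $1+1/\theta$.
\end{remark}

\section{A time-dependent Kreiss matrix theorem}\label{sec:Kreiss}
In this section, the frozen matrices generate uniformly bounded semigroups, but their eigenvalues may lie anywhere in the closed left half-plane. Lemma~\ref{lem:speed} is then no longer available, and we select a Kreiss symmetrizer instead. We rely on the following part of the Kreiss matrix theorem \cite{Kreiss}; see also \cite[Section~2.3]{KL}.

\begin{theorem}\label{thm:classical}
For each $K\geq1$, there is a constant $\Gamma\geq1$, depending only on $N$ and $K$, with the following property. If $G\in\mathcal M$ satisfies $\sup_{\tau\geq0}\|e^{\tau G}\|\leq K$, then there is a Hermitian matrix $S_G$ such that $\Id\leq S_G\leq\Gamma\,\Id$ and $S_GG+G^*S_G\leq0$.
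\end{theorem}

\subsection{Growth estimate}
The next theorem is valid for all $k>0$, and its constant does not depend on $T$.

\begin{theorem}\label{thm:Kreiss}
Let $k>0$ and $K\geq1$. There is a constant $M\geq1$, depending only on $N$, $k$, and $K$, with the following property. If $G\in C^k([0,T])$ is an $\mathcal M$-valued function such that $\|e^{\tau G(t)}\|\leq K$ for all $\tau\geq0$ and $t\in[0,T]$, then every solution of $v'=G(t)v$ satisfies
\[
|v(t)|\leq M\exp\Big(M\,[G]_k^{1/(k+1)}(t-r)\Big)|v(r)|,\quad0\leq r\leq t\leq T .
\]
\end{theorem}
\begin{proof}
Let $\Gamma$ be as in Theorem~\ref{thm:classical}. For $Y\in\mathcal M$ and a Hermitian matrix $S$, let $\psi(S,Y)$ be the largest eigenvalue of $SY+Y^*S$. By compactness and Lemma~\ref{lem:choice}, there is a semialgebraic map $\Sigma\colon\mathcal M\to\mathcal M$ such that $\Sigma(Y)$ minimizes $\psi(\cdot,Y)$ on the set $\{S=S^*:\Id\leq S\leq\Gamma\,\Id\}$. On this set, $\psi(S,\cdot)$ is Lipschitz continuous with constant $2\Gamma$. For $G=G(t)$ and all $Y\in\mathcal M$, we therefore have
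\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(\Sigma(Y),G)&\leq\psi(\Sigma(Y),Y)+2\Gamma\|G-Y\|\\
&\leq\psi(S_G,Y)+2\Gamma\|G-Y\|\leq4\Gamma\|G-Y\| .
\end{aligned}
\end{equation}

Write $k=m+\alpha$ with $0<\alpha\leq1$. Let $I=[t_0,t_1]\subset[0,T]$ satisfy $[G]_k\,|I|^{k+1}\leq1$, and let $P$ be the Taylor polynomial of $G$ of degree $m$ at $t_0$. By \eqref{eq:Taylor}, $\int_I\|G-P\|\,dt\leq1$. By Lemma~\ref{lem:variation}, the function $S(t)\coloneqq\Sigma(P(t))$ satisfies $\Var_IS\leq C_1$, where $C_1$ depends only on $N$, $k$, and $K$.

Extend $S$ to $\mathbb R$ by its values at the endpoints of $I$, and let $S_\delta$ be its convolution with a nonnegative mollifier of width $\delta$. Then $\Id\leq S_\delta\leq\Gamma\,\Id$ and $\int_I\|S_\delta'\|\,dt\leq C_1$. Moreover, $S_\delta\to S$ in $L^1(I)$ as $\delta\to0$. By \eqref{eq:psi}, the function $\mathcal E_\delta\coloneqq\langle S_\delta v,v\rangle\geq|v|^2$ satisfies
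\[
\mathcal E_\delta'\leq\big(\|S_\delta'\|+4\Gamma\|G-P\|+2\|S_\delta-S\|\,\|G\|\big)\mathcal E_\delta\quad\text{on $I$}.
\]
Applying Gronwall's lemma and letting $\delta\to0$, we arrive at
\[
|v(t_1)|^2\leq\Gamma e^{C_1+4\Gamma}|v(t_0)|^2 .
\]
The interval $[r,t]$ can be divided into at most $1+[G]_k^{1/(k+1)}(t-r)$ intervals $I$ of this kind. Multiplying the corresponding estimates completes the proof.
\end{proof}

\subsection{Applications}
The first application concerns evolution systems of arbitrary order.

\begin{corollary}\label{cor:order}
Let $k>0$, and let $\mathcal P(t,\xi)=\sum_{|\beta|\leq n}P_\beta(t)(i\xi)^\beta$ with $\mathcal M$-valued coefficients $P_\beta\in C^k([0,T])$, where $n\geq1$. Suppose that the frozen problems are uniformly well posed in $L^2$, that is, there are $K\geq1$ and $c\geq0$ such that
\[
\|e^{\tau\mathcal P(t,\xi)}\|\leq Ke^{c\tau},\quad\tau\geq0,\ t\in[0,T],\ \xi\in\mathbb R^d .
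\]
Then there is $C>0$ such that every solution of $v'=\mathcal P(t,\xi)v$ satisfies
\[
|v(t)|\leq C\exp\Big(C(t-r)\jb\xi^{n/(k+1)}\Big)|v(r)|,\quad0\leq r\leq t\leq T,\ \xi\in\mathbb R^d .
\]
Consequently, if $k+1\geq n$, then statements a) and b) of Theorem~\ref{thm:main} hold for the system $\partial_tu=\sum_{|\beta|\leq n}P_\beta(t)\partial_x^\beta u$ with $s_0$ replaced by $(k+1)/n$ and $M$ by $C$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Kreiss} to $G=\mathcal P(\cdot,\xi)-c\,\Id$, for which $[G]_k\leq C\jb\xi^n$. The last assertion follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

For $k\geq1$ and $N\geq2$, the exponent $n/(k+1)$ cannot be lowered. To see this, take $\mathcal P(t,\xi)=i\xi^nA(t)$, where $A$ is the matrix of Theorem~\ref{thm:example} with $\theta=0$, and use the frequencies $\xi_j^{1/n}$.

The second application concerns slowly varying linear systems. The classical frozen coefficient criteria for exponential stability require the first derivative of the coefficient matrix to be small; see \cite{Desoer,Coppel}. It is enough that one derivative of any order is small.

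\begin{corollary}
Let $k,a>0$ and $K\geq1$, and let $M$ be as in Theorem~\ref{thm:Kreiss}. Suppose that $G\in C^k([0,\infty))$ satisfies $\|e^{\tau G(t)}\|\leq Ke^{-a\tau}$ for all $t,\tau\geq0$. If $[G]_k<(a/M)^{k+1}$, then the equation $v'=G(t)v$ is uniformly exponentially stable.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:Kreiss} to $G+a\,\Id$ on $[0,T]$ for each $T>0$. This gives
\[
|v(t)|\leq M\exp\Big(-\big(a-M[G]_k^{1/(k+1)}\big)(t-r)\Big)|v(r)|,\quad0\leq r\leq t. \qedhere
\]
\end{proof}

\end{document}
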